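# Multiple testing with side information when the joint null distribution is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Side information can greatly increase the power of large-scale multiple testing. Existing guarantees, however, require its dependence on the test statistic under the null to be known, symmetric or parametric. We show that no such requirement is needed when the primary statistic is a $z$-value and the observations are sums of effects and independent noise. The joint null distribution is then identified by the data, even though the law of the auxiliary noise and its dependence on the primary noise are unspecified. The proof applies a form of Hardy's uncertainty principle to each conditional moment in turn. We use this result to construct a procedure that controls the false discovery rate for every number of tests, under arbitrary dependence of the noise both within and across tests. When the primary noise is weakly dependent and the side information has an exponential moment, the procedure asymptotically matches the oracle that knows the joint null and nonnull distributions. Counterexamples show that normality, additivity and light tails cannot simply be dropped.

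## 1. Introduction

In genomics and imaging, each of many test statistics usually comes with an auxiliary statistic, such as a variance, a mean intensity or the result of a related study. Procedures that control the false discovery rate (FDR) [1] can use this information to filter hypotheses [3], to weight them [10, 13], or to learn a rejection region [4, 16]. These methods need the null distribution of the test statistic given the auxiliary one. They typically obtain it by assuming that the two are independent under the null. This assumption is doubtful when both are computed from the same or overlapping samples, and FDR control can be lost when it fails [12].

Du and Zhang [7] set out to remove it. They showed that the optimal rejection region is a level set of the ratio of the joint nonnull and null densities, and that dependence within a test can increase power. To estimate the joint null distribution, they assumed that it is bivariate normal or centrally symmetric. Their guarantee is asymptotic and assumes weak dependence across tests, and they left strong dependence open. More recent work still relies on symmetry [22] or on a parametric copula [12]. Two questions remain.

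(I) Can the joint null distribution be learned when nothing is assumed about the dependence between the two statistics?

(II) Can the resulting gain in power be combined with an FDR guarantee that holds under any dependence across tests?

We answer both affirmatively in an additive two-groups model with a normal primary statistic. Theorem 1 shows that this one calibrated coordinate identifies the whole joint null distribution. Theorem 2 gives a procedure with finite-sample FDR control under arbitrary dependence of the noise. Theorem 3 shows that the same procedure attains the power of the best rejection region of any shape. In contrast, the standard correction for arbitrary dependence [2] lowers the level by a logarithmic factor and rejects a vanishing fraction of the hypotheses in the same limit.

Several earlier ideas enter the argument. Efron [8] proposed learning the null distribution from the data, and Jin and Cai [14] did so for a normal null by Fourier methods. Sun and Stephens [19] used the observation that correlated noise distorts the distribution of $z$-values differently from real effects. The closest identification result we know is that of Gassiat, Le Corff and Lehéricy [9], who deconvolve an unknown noise by assuming that its coordinates are independent. Here their dependence is the unknown object. Our analytic tools are Hardy's theorem [11] and the Logvinenko–Sereda inequality [15]. The use of an e-value to bound the false discovery proportion follows [20]. Recent bounds for the Benjamini–Hochberg procedure under Gaussian dependence [6, 17, 21] concern fixed effects without side information, a different setting from ours.

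Section 2 gives the model and outlines the procedure. Section 3 treats the optimal rejection region and its identification. Sections 4 and 5 establish FDR control and asymptotic optimality, and Section 6 discusses limitations. Proofs are in Appendices A and B.

## 2. Overview of the procedure

### 2.1. The model

For $i=1,\dots,m$ we observe a primary statistic $X_i\in\mathbb R$ and side information $S_i\in\mathbb R^d$, where

$$Y_i=(X_i,S_i)=\theta_i+\xi_i,\qquad \theta_i=(\mu_i,\nu_i),\qquad \xi_i=(Z_i,W_i).$$

We call $\theta_i$ the effect and $\xi_i$ the noise. The $i$th null hypothesis is $\mu_i=0$. We assume:

**(M1)** Each $Z_i$ has the standard normal law, denoted by $\Phi$.

**(M2)** The arrays $(\theta_i)_{i\le m}$ and $(\xi_i)_{i\le m}$ are independent, and at least one of them is exchangeable.

Thus the effects may be i.i.d., as in the two-groups model, while the noise has any joint law satisfying (M1). Alternatively, the effects may be fixed and the noise exchangeable. We assume nothing about the law of $W_i$ or its dependence on $Z_i$, and $\nu_i$ may be nonzero under the null.

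The usual model, in which the covariate is independent of the noise, is the case $W_i=0$. The bivariate normal model of [7] with a common covariance matrix is the case of Gaussian $\xi_i$.

Let $R$, $V$ and $T=R-V$ be the numbers of rejections, false rejections and true rejections. Put $\mathrm{FDP}=V/(R\vee1)$ and $\mathrm{FDR}=E(\mathrm{FDP})$. Let $\widehat F$, $N_m$ and $\Pi_m$ be the empirical distributions of the $Y_i$, $\xi_i$ and $\theta_i$. For a measure $\Pi$ on $\mathbb R^{1+d}$, write $\Pi^0$ for its restriction to the hyperplane $H=\{0\}\times\mathbb R^d$.

### 2.2. Outline of the procedure

(a) Partition $\mathbb R^{1+d}$ into small cells and count the observations in each.

(b) Collect all pairs $(N,\Pi)$ of noise and effect distributions whose convolution fits these counts.

(c) Call a union of cells *certified* if every such pair assigns it a small proportion of nulls. Pairs whose primary noise has implausibly heavy tails are held to a weaker standard.

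(d) Reject the hypotheses in the certified region that contains the most observations.

Validity is built into steps (b) and (c). The difficulty is to show that any useful region is ever certified, since the pairs in (b) range over an infinite-dimensional family.

## 3. The optimal rejection region and its identification

### 3.1. The oracle

For a noise distribution $N$ and an effect distribution $\Pi$, put

$$F=N*\Pi,\qquad F_0=N*\Pi^0,\qquad F_1=F-F_0 .$$

The oracle knows these measures and may use any Borel rejection region $A$. Its number of true rejections per hypothesis is

$$\beta(\alpha)=\sup\{F_1(A):F_0(A)<\alpha F(A)\},\qquad \sup\emptyset=0. \tag{3.1}$$

This is the benchmark of [7, Proposition 1]. The following standard fact (compare [4]) explains its role.

**Proposition 1.** *Let $(\xi_i,\theta_i)$ be i.i.d. with law $N\otimes\Pi$, and assume (M1). Every procedure with $\mathrm{FDP}\le\alpha+o_P(1)$ satisfies $T/m\le\beta(\alpha')+o_P(1)$ for each $\alpha'>\alpha$.*

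### 3.2. Identification of the joint null distribution

The data reveal only $F$, whereas the oracle needs $F_0$. To compare different factorizations of $F$, define

$$e(N)=\int\psi(z)\,N(dz,dw),\qquad \psi(z)=\sqrt{\frac2\pi}\,\frac{e^{z^2/2}}{1+z^2}.$$

We have $\psi\ge1/2$ and $\int\psi\,d\Phi=1$. Hence (M1) gives $E\,e(N_m)=1$, whatever the dependence.

**Theorem 1.** *Let $N,\Pi,N',\Pi'$ be probability measures on $\mathbb R^{1+d}$ with $N*\Pi=N'*\Pi'=F$. Suppose that the first marginal of $N$ is $\Phi$, that $e(N')<\infty$, and that*

$$\int e^{c\|s\|}\,F(dx,ds)<\infty\quad\text{for some }c>0. \tag{3.2}$$

*If $\Pi'(H)>0$, then the first marginal of $N'$ is $\Phi$ and*

$$N'*\Pi'^{\,0}=N*\Pi^0 .$$

The factors $N$ and $\Pi$ need not be identified, because auxiliary noise that is independent of everything else can be moved from one to the other. The theorem says that $F_0$, and hence the optimal region, is identified nevertheless.

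The idea is as follows. Suppose that two factorizations agree in their auxiliary moments below some order. At the next order their difference yields a signed measure whose Fourier transform has Gaussian decay on a large set. Light tails force the measure itself to have Gaussian decay, up to a polynomial factor. The uncertainty principle then makes it a multiple of $\Phi$, and the atom at $\mu=0$ makes that multiple zero.

### 3.3. The role of the assumptions

Some structure is necessary. If the side information may depend on the effect and the noise in an arbitrary joint manner, it cannot increase the number of discoveries.

**Proposition 2.** *Consider i.i.d. triples $(\mu_i,Z_i,S_i)$ with $\mu_i$ independent of $Z_i\sim\Phi$ and with no restriction on the law of $S_i$ given $(\mu_i,Z_i)$. Suppose that a procedure has $\mathrm{FDR}\le\alpha$ under all such laws. Then, under each of them, some randomized rule based only on $X_1,\dots,X_m$ has $\mathrm{FDR}\le\alpha$ and the same distribution of $R$.*

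Within the additive model, both normality and light tails matter.

**Proposition 3.** *For $d=1$ there are factorizations $N*\Pi=N'*\Pi'$ with $\Pi(H)=\Pi'(H)=1/2$ and $N*\Pi^0\ne N'*\Pi'^{\,0}$ in each of the following cases:*

(i) *$N$ and $N'$ have standard logistic first marginals, and (3.2) holds;*

(ii) *$N$ and $N'$ have first marginal $\Phi$, and $F$ has finite moments of all orders.*

## 4. Estimation and control of FDR

Fix $\alpha\in(0,1)$ and put $L_m=\lceil m^{1/(4d+4)}\rceil$. Cut $[-L_m,L_m)^{1+d}$ into cubes of side $1/L_m$, and take its complement as one more cell. There are $K_m=O(\sqrt m)$ cells. Let $\mathcal A_m$ be the family of all unions of cells, and put

$$\varepsilon_m=\Big[\frac{8\{K_m\log2+\log(4m/\alpha)\}}{m}\Big]^{1/2},\qquad \alpha_m=\alpha\Big(1-\frac1m\Big).$$

The pairs of probability measures compatible with the data form the set

$$\mathcal C_m=\Big\{(N,\Pi):\max_{A\in\mathcal A_m}|(N*\Pi)(A)-\widehat F(A)|\le\varepsilon_m\Big\}.$$

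A region $A\in\mathcal A_m$ with $\widehat F(A)>0$ is *certified* if

$$(N*\Pi^0)(A)+\varepsilon_m\le\alpha_m\,e(N)\,\widehat F(A)\quad\text{for all }(N,\Pi)\in\mathcal C_m. \tag{4.1}$$

Let $\widehat A$ be a certified region maximizing $\widehat F(A)$, with ties broken by a fixed rule. We reject the $i$th hypothesis when $Y_i\in\widehat A$, and reject nothing if no region is certified. The region depends only on the cell counts, so it is measurable.

**Theorem 2.** *Under (M1) and (M2), this procedure has $\mathrm{FDR}\le\alpha$ for every $m\ge2$. Moreover, $\mathrm{FDP}\le\alpha_m e(N_m)$ with probability at least $1-\alpha/m$.*

No moment condition or weak dependence is needed here.

**Remark 1.** Fix $\gamma\in(0,1)$ and replace (4.1) by the requirement that $(N*\Pi^0)(A)+\varepsilon_m\le\alpha\widehat F(A)$ for all $(N,\Pi)\in\mathcal C_m$ with $e(N)\le1/\gamma$. The proof of Theorem 2 and Markov's inequality then give $P(\mathrm{FDP}>\alpha)\le\gamma+\alpha/m$. Theorem 3 below holds for this version with the same proof.

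## 5. Asymptotic justification

Consider a sequence of models satisfying (M1) and (M2), with $d$ fixed, and impose the following conditions.

**(C1)** $N_m\to N$ and $\Pi_m\to\Pi$ weakly, in probability. The limits are probability measures and may be random.

**(C2)** Almost surely, the first marginal of $N$ is $\Phi$.

**(C3)** Almost surely, $F=N*\Pi$ satisfies (3.2).

Condition (C2) is the usual weak dependence assumption, imposed on the primary noise alone. It follows from (M1) when $N$ is not random. The auxiliary noise may be strongly dependent, for instance through a common batch effect.

**Theorem 3.** *Assume (C1)–(C3), and let $\beta(\alpha)$ be the oracle value (3.1) for $(N,\Pi)$. The procedure of Section 4 satisfies*

$$\mathrm{FDP}\le\alpha+o_P(1)\qquad\text{and}\qquad T/m\ge\beta(\alpha)-o_P(1).$$

Compare this with Proposition 1. In the i.i.d. model, at every continuity point of the nondecreasing function $\beta$, no procedure with asymptotic FDP control does better, even if it knows $N$ and $\Pi$. Ignorance of the joint null distribution and protection against arbitrary dependence therefore cost nothing to first order.

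For example, let $\nu_i=0$ and let $(Z_i,W_i)$ be i.i.d. standard bivariate normal with unknown correlation $\rho\in(-1,1)$. By itself, $S_i$ says nothing about $\mu_i$. Yet the procedure performs as well as the oracle based on $(X_i-\rho S_i)/\sqrt{1-\rho^2}$, for which every effect is amplified by $(1-\rho^2)^{-1/2}$. The same procedure also attains the oracle value when $W_i$ is $Z_i^2$ plus independent normal noise. In that case the joint null distribution is neither normal nor centrally symmetric.

## 6. Discussion

In the additive model, a normal primary statistic replaces the independence, symmetry or copula assumption that side-information methods have required. The gain in power can then be realized without assuming anything about the dependence of the noise across tests for validity.

These results establish what is statistically possible, and they have clear limits. Checking (4.1) is a nonconvex problem over measures, and we have no efficient algorithm for it. Theorem 3 is proved by compactness and gives no rate. As in Gaussian deconvolution, convergence may be very slow. As in [7], the power statement is informative only when a positive fraction of the hypotheses can be discovered. We prove no power guarantee when (C2) fails, and fixed effects combined with nonexchangeable noise fall outside (M2). Rates, sparse signals and practical computation are the natural next questions.

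## Appendix A: Proofs of main results

We use the Logvinenko–Sereda theorem in the form of [15, Theorem 1, $p=\infty$]. Call a measurable set $\Omega\subset\mathbb R$ *thick* if there are $\lambda,\delta>0$ such that $|\Omega\cap I|\ge\delta\lambda$ for every interval $I$ of length $\lambda$. For a thick set there is $\kappa>0$ such that every bounded continuous $f$ with Fourier transform supported in $[-r,r]$ satisfies

$$\sup_{\mathbb R}|f|\le e^{\kappa(r+1)}\sup_\Omega|f|. \tag{A.1}$$

Throughout, $\zeta=u+iv$.

**Lemma 1.** *Let $\Omega$ be thick. Let $f$ be entire and tend to zero as $|u|\to\infty$, uniformly for bounded $v$. Suppose that $|f|\le M$ on $\Omega$ and that, for some $L,\tau,b>0$,*

$$\int|f(u+iv)|\,du\le Le^{\tau|v|+bv^2}\quad\text{for all }v .$$

*Then for every $r\ge\tau$,*

$$\sup_{\mathbb R}|f|\le e^{\kappa(r+1)}\big\{M+2L\sqrt b\,e^{-(r-\tau)^2/(4b)}\big\}.$$

*Proof.* Let $|x|\ge\tau$. In $\hat f(x)=\int f(u)e^{-iux}du$, move the contour to $v=-\operatorname{sgn}(x)(|x|-\tau)/(2b)$. This gives $|\hat f(x)|\le Le^{-(|x|-\tau)^2/(4b)}$. Split the inversion integral into $f=f_1+f_2$, according as $|x|\le r$ or $|x|>r$. Then $\sup|f_2|\le\Delta:=L\sqrt b\,e^{-(r-\tau)^2/(4b)}$. Hence $|f_1|\le M+\Delta$ on $\Omega$, and (A.1) applies to $f_1$. ∎

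The next lemma is a version of Hardy's theorem in which the Fourier decay is known only on a thick set.

**Lemma 2.** *Let $\Gamma$ be a probability measure on $\mathbb R$ with $\Gamma(\{0\})>0$. Let $\rho$ and $\sigma$ be finite signed measures with $\rho*\Gamma=\Phi*\sigma$, and suppose that for some integer $n\ge0$,*

$$\int e^{x^2/2}(1+|x|)^{-n}\,|\rho|(dx)<\infty. \tag{A.2}$$

*Then $\rho=c_0\Phi$ and $\sigma=c_0\Gamma$ for some constant $c_0$.*

*Proof.* Define the entire function $g(\zeta)=e^{\zeta^2/2}\int e^{i\zeta x}\rho(dx)$. Below, $C$ denotes constants independent of $\zeta$ and $a$. Since $e^{-v^2/2-vx}=e^{x^2/2}e^{-(x+v)^2/2}$, condition (A.2) gives

$$|g(u+iv)|\le C(1+|v|)^ne^{u^2/2}. \tag{A.3}$$

On the real line $g\hat\Gamma=\hat\sigma$, where hats now denote characteristic functions. We show that $g$ is constant, which proves the lemma.

*Step 1: $g$ is bounded on a thick set.* Put $p=\Gamma(\{0\})$. The average of $\hat\Gamma$ over any interval $I$ of length $\lambda$ differs from $p$ by at most

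$$\int_{x\ne0}\Big|\frac{\sin(\lambda x/2)}{\lambda x/2}\Big|\,\Gamma(dx).$$

By dominated convergence we can fix $\lambda$ so that this is at most $p/4$. As $|\hat\Gamma|\le1$, the set $\Omega=\{|\hat\Gamma|\ge p/2\}$ then satisfies $|\Omega\cap I|\ge p\lambda/4$. So $\Omega$ is thick, and on it $|g|\le M:=2|\sigma|(\mathbb R)/p$.

*Step 2: $g$ grows at most exponentially on $\mathbb R$.* For real $a$, let $f(\zeta)=g(\zeta)e^{-(\zeta-a)^2}$. Then $|f|\le M$ on $\Omega$, and by (A.3),

$$|f(u+iv)|\le Ce^{a^2-(u-2a)^2/2}\,e^{|v|+v^2}.$$

Lemma 1 with $L=Ce^{a^2}$, $\tau=b=1$ and $r=1+2|a|$ gives $|g(a)|=|f(a)|\le Ce^{2\kappa|a|}$.

*Step 3: $g$ has exponential type.* In the closed first quadrant, let $G(\zeta)=g(\zeta)e^{-2\kappa\zeta}(1+\zeta)^{-n}$. This function is bounded on the positive real axis, and $|G|\le Ce^{u^2/2}$. For $\eta>0$,

$$|G(\zeta)e^{i\eta\zeta^2}|=|G(\zeta)|e^{-2\eta uv}\le Ce^{u^2/2-2\eta uv}.$$

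The right side is at most $C$ where $v\ge u/(4\eta)$. The remaining sector has opening less than $\pi/2$. On it the function has order at most 2, and it is bounded on both edges by a constant independent of $\eta$. By the Phragmén–Lindelöf principle, the same bound holds inside. Letting $\eta\downarrow0$ shows that $G$ is bounded. The other quadrants are symmetric, so $|g(\zeta)|\le Ce^{\tau|\zeta|}$ with $\tau=2\kappa+1$.

*Step 4: $g$ is bounded on $\mathbb R$.* For real $a$ with $|a|\ge1$, put $b=1/|a|$ and $f(\zeta)=g(\zeta)e^{-b(\zeta-a)^2}$. Using $|\zeta|\le|a|+|u-a|+|v|$, we obtain

$$\int|f(u+iv)|\,du\le Cb^{-1/2}e^{(\tau+\tau^2/4)|a|}\,e^{\tau|v|+bv^2}.$$

Apply Lemma 1 with $r=\tau+(4\tau+\tau^2)^{1/2}$, which does not depend on $a$. The factors that are exponential in $|a|$ cancel, and $|g(a)|\le C$.

*Step 5: $g$ is constant.* The function $g$ has exponential type and is $O\{(1+|\zeta|)^n\}$ on both axes. Apply the Phragmén–Lindelöf principle in each quadrant to $g(\zeta)(1\pm\zeta)^{-n}$, with the sign of $u$. This gives the same bound in the whole plane, so $g$ is a polynomial. Being bounded on $\mathbb R$, it is constant. ∎

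**Proof of Proposition 1.** Let $\ell=dF_0/dF$. Given the data and any randomization, the indicators $1\{\mu_i=0\}$ are independent with means $\ell(Y_i)$. Hence $V$ equals the sum of $\ell(Y_i)$ over the rejected indices, up to $O_P(\sqrt m)$.

Let $\Psi(r)$ be the integral over $[0,r]$ of the quantile function of $\ell(Y_1)$. The empirical quantile function converges in $L^1$, so $V/m\ge\Psi(R/m)-o_P(1)$. Since $F$ has no atoms, for each $r\in[0,1]$ there is a region $A$ with $F(A)=r$ and $F_0(A)=\Psi(r)$.

Fix $\eta>0$. With probability tending to one, either $R/m<\eta$ or $\Psi(R/m)<\alpha'R/m$. In the first case $T/m<\eta$. In the second, $T/m\le R/m-\Psi(R/m)+o_P(1)\le\beta(\alpha')+o_P(1)$. ∎

**Proof of Theorem 1.** Let $(Z,W)\sim N$ and $(\mu,\nu)\sim\Pi$ be independent, and use primes for the second factorization. Let $\Gamma$ be the law of $\mu'$, so that $\Gamma(\{0\})>0$.

The equality of the first marginals of the two convolutions reads $\mathcal L(Z')*\Gamma=\Phi*\mathcal L(\mu)$. Since $e(N')<\infty$, Lemma 2 applies with $n=2$. The constant equals 1 by comparing total masses. Thus $Z'\sim\Phi$ and $\mu\sim\Gamma$.

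By (3.2), independence and Fubini's theorem, each of $W,\nu,W',\nu'$ has a finite exponential moment of order $c$. For a multi-index $k\in\mathbb N_0^d$, define finite signed measures on $\mathbb R$ by

$$\mathsf N_k(dx)=\frac{E(W^k;\,Z\in dx)}{k!},\qquad \mathsf P_k(dx)=\frac{E(\nu^k;\,\mu\in dx)}{k!},$$

and define $\mathsf N'_k,\mathsf P'_k$ likewise.

*The measures $\mathsf N_k$ and $\mathsf N_k'$ satisfy (A.2).* Take $n=2|k|+2$ and consider

$$E\{e^{Z^2/2}(1+|Z|)^{-n}\|W\|^{|k|}\}.$$

The part where $\|W\|\le(1+Z^2)/c$ is at most a constant times $\int(1+x^2)^{|k|}(1+|x|)^{-n}dx<\infty$, because $Z\sim\Phi$. On the remaining part $e^{Z^2/2}\le e^{c\|W\|/2}$, so that part is finite too. The same argument applies to $(Z',W')$.

*A formal identity.* Form the power series $\mathsf N(t)=\sum_k\mathsf N_kt^k$, and similarly $\mathsf P(t)$, $\mathsf N'(t)$ and $\mathsf P'(t)$. We treat them formally, multiplying coefficients by convolution. By the binomial theorem, the coefficient of $t^k$ in $\mathsf N*\mathsf P$ is the measure $\int_{s}s^kF(dx,ds)/k!$. Hence

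$$\mathsf N*\mathsf P=\mathsf N'*\mathsf P'.$$

Let $q(t)=\sum_k\mathsf P_k(\{0\})t^k$ and $q'(t)=\sum_k\mathsf P'_k(\{0\})t^k$. Both have constant term $\Gamma(\{0\})>0$. So $h=q/q'$ is a formal series with real coefficients and constant term 1. Put

$$\mathsf D=\mathsf N'-h\,\mathsf N,\qquad \mathsf G=\mathsf P-h\,\mathsf P'.$$

Then

$$\mathsf D*\mathsf P'=\mathsf N*\mathsf G. \tag{A.4}$$

Every $\mathsf D_k$ satisfies (A.2), as a finite linear combination of measures that do. Every $\mathsf G_k$ has $\mathsf G_k(\{0\})=0$, because $q-hq'=0$.

*Induction.* We have $\mathsf D_0=\mathsf G_0=0$. Suppose that $\mathsf D_j=\mathsf G_j=0$ whenever $|j|<|k|$. The coefficient of $t^k$ in (A.4) then reduces to

$$\mathsf D_k*\Gamma=\Phi*\mathsf G_k .$$

By Lemma 2, $\mathsf D_k=c_0\Phi$ and $\mathsf G_k=c_0\Gamma$. Evaluating the latter at $\{0\}$ gives $c_0=0$. Thus $\mathsf D=0$, that is, $q'\mathsf N'=q\mathsf N$.

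*Conclusion.* The coefficient of $t^k$ in $q\mathsf N$ is $\int_s s^k(N*\Pi^0)(dx,ds)/k!$, and the analogous formula holds for $q'\mathsf N'$. So for every Borel set $I\subset\mathbb R$, the measures $(N*\Pi^0)(I\times\cdot)$ and $(N'*\Pi'^{\,0})(I\times\cdot)$ on $\mathbb R^d$ have the same moments. Both are dominated by $F(\mathbb R\times\cdot)$, which has an exponential moment. They are therefore equal, and product sets determine the measures. ∎

**Proof of Theorem 2.** Let $\widehat F_0=m^{-1}\sum_i1\{\mu_i=0\}\delta_{Y_i}$. By (M2), the joint law of $(\widehat F,\widehat F_0,N_m,\Pi_m)$ is unchanged if the effects are matched to the noise vectors by an independent uniform permutation $\varpi$. Condition on the two arrays and fix $A$. Then

$$\widehat F(A)=m^{-1}\sum_i1_A(\theta_{\varpi(i)}+\xi_i)$$

has mean $(N_m*\Pi_m)(A)$, and a transposition changes it by at most $2/m$. Reveal $\varpi$ one value at a time. The resulting martingale has increments at most $2/m$, so Azuma's inequality bounds the probability of a deviation larger than $\varepsilon_m$ by $2e^{-m\varepsilon_m^2/8}$. The same holds for $\widehat F_0(A)$, whose mean is $(N_m*\Pi_m^0)(A)$.

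Let $\mathcal G_m$ be the event that both deviations are at most $\varepsilon_m$ for all $A\in\mathcal A_m$. A union bound gives

$$P(\mathcal G_m^c)\le4\cdot2^{K_m}e^{-m\varepsilon_m^2/8}=\alpha/m .$$

On $\mathcal G_m$ we have $(N_m,\Pi_m)\in\mathcal C_m$. If a region is certified, (4.1) gives

$$\widehat F_0(\widehat A)\le(N_m*\Pi_m^0)(\widehat A)+\varepsilon_m\le\alpha_me(N_m)\widehat F(\widehat A).$$

Thus $\mathrm{FDP}\le\alpha_me(N_m)$ on $\mathcal G_m$. Since $E\,e(N_m)=1$, we conclude that $\mathrm{FDR}\le\alpha_m+\alpha/m=\alpha$. ∎

**Proof of Theorem 3.** The supremum in (3.1) can be restricted to finite unions of rational boxes, so $\beta(\alpha)$ is measurable.

The functional $e$ is lower semicontinuous under weak convergence, and $e(N)=1$ by (C2). Hence $E\{1-e(N_m)\}^+\to0$. As $E\,e(N_m)=1$, it follows that $e(N_m)\to1$ in $L^1$. The FDP assertion now follows from Theorem 2.

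For the power assertion, note that every subsequence has a further subsequence along which, almost surely, the convergences in (C1) hold, $e(N_m)\to1$, and $\mathcal G_m$ eventually occurs. Fix such an outcome, satisfying (C2) and (C3). It suffices to prove $\liminf T/m\ge\beta(\alpha)$ along this subsequence.

*Step 1: limits of compatible pairs.* The cubes shrink and exhaust the space, and $\varepsilon_m\to0$. Therefore two sequences of probability measures that agree within $\varepsilon_m$ on $\mathcal A_m$ have asymptotically equal integrals of every compactly supported continuous function. Since $N_m*\Pi_m\to F$, we get $\widehat F\to F$ weakly. Likewise $N'_m*\Pi'_m\to F$ for any choice of $(N'_m,\Pi'_m)\in\mathcal C_m$.

Suppose also that $e(N'_m)$ is bounded. When the convolutions $N_m'*\Pi_m'$ are tight, there are vectors $y_m$ such that $N'_m*\delta_{y_m}$ and $\Pi'_m*\delta_{-y_m}$ are tight [18, Theorem III.2.2]. The first marginals of $N'_m$ are already tight, because $\psi(z)\to\infty$ as $|z|\to\infty$. So we may take $y_m\in H$. Such shifts change none of $e(N'_m)$, $N'_m*\Pi'_m$ and $N'_m*\Pi'^{\,0}_m$, and we may assume $y_m=0$.

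Pass to a subsequence along which $N'_m\to N'$, $\Pi'_m\to\Pi'$ and $\Pi'^{\,0}_m\to\Lambda$. Then $N'*\Pi'=F$ and $e(N')\le\liminf e(N'_m)<\infty$. Also $\Lambda\le\Pi'$, and $\Lambda$ is carried by the closed set $H$, so $\Lambda\le\Pi'^{\,0}$. By Theorem 1 and the portmanteau theorem, one of two alternatives holds along this subsequence:

(a) $\Pi'(H)=0$, and the total mass of $N'_m*\Pi'^{\,0}_m$ tends to zero.

(b) $\liminf e(N'_m)\ge1$, and $\limsup(N'_m*\Pi'^{\,0}_m)(B)\le F_0(B)$ for every closed set $B$.

*Step 2: every oracle region is nearly certified.* Let $F_0(A)<\alpha F(A)$, and take $\eta>0$ so small that

$$F_0(A)+\eta<\alpha\{F(A)-\eta\}. \tag{A.5}$$

Choose a compact set $A'\subset A$ with $F(A\setminus A')\le\eta$. Choose $\delta>0$ so that the closed $2\delta$-neighborhood $B$ of $A'$ has $F(B\setminus A')\le\eta$. Let $U$ be the open $\delta$-neighborhood of $A'$, and let $A_m$ be the union of the cubes that meet $U$. For large $m$ we have $U\subset A_m\subset B$. Hence

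$$\liminf\widehat F(A_m)\ge F(A)-\eta>0,\qquad F_0(B)\le F_0(A)+\eta .$$

We claim that $A_m$ is certified for all large $m$. Otherwise, along a subsequence there are $(N'_m,\Pi'_m)\in\mathcal C_m$ with

$$(N'_m*\Pi'^{\,0}_m)(A_m)+\varepsilon_m>\alpha_me(N'_m)\widehat F(A_m).$$

The left side is bounded, so $e(N'_m)$ is bounded and Step 1 applies. In case (a) the left side tends to zero, while the right side stays away from zero because $e\ge1/2$. In case (b) the limit gives $F_0(B)\ge\alpha\{F(A)-\eta\}$, contrary to (A.5). This proves the claim.

Since $\widehat A$ maximizes $\widehat F$ among certified regions, letting $\eta\downarrow0$ gives

$$\liminf R/m\ge r^*:=\sup\{F(A):F_0(A)<\alpha F(A)\},$$

with $r^*=0$ if no region qualifies.

*Step 3: true rejections.* Let $\pi_0=\Pi(H)$. If $\pi_0<\alpha$, then $r^*=1$. As $V/m\le\Pi_m(H)$ and $\limsup\Pi_m(H)\le\pi_0$, we get $\liminf T/m\ge1-\pi_0\ge\beta(\alpha)$.

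Now let $\pi_0\ge\alpha$. Since $V\le\alpha_me(N_m)R$ eventually, $\liminf T/m\ge(1-\alpha)r^*$. Take any $A$ with $F_0(A)<\alpha F(A)$, and put $A^t=A\cup\{x\le t\}$. The first marginal of $F$ has a density, so $F_0(A^t)-\alpha F(A^t)$ is continuous in $t\in[-\infty,\infty]$. It is negative at $-\infty$ and nonnegative at $\infty$. At its first zero $t_0$,

$$F_1(A)\le F_1(A^{t_0})=(1-\alpha)\lim_{t\uparrow t_0}F(A^t)\le(1-\alpha)r^* .$$

Hence $\beta(\alpha)\le(1-\alpha)r^*$, which completes the proof. ∎

## Appendix B: Constructions for Section 3.3

**Proof of Proposition 2.** Fix a law in the class. Given $X_i$, draw $S'_i$ from the conditional law of $S_i$ given $X_i$, using independent external randomness. The triples $(\mu_i,Z_i,S'_i)$ again belong to the class, so the procedure applied to $(X_i,S'_i)_{i\le m}$ has $\mathrm{FDR}\le\alpha$. This is a randomized rule based on the $X_i$. Since $(X_i,S'_i)$ has the same law as $(X_i,S_i)$, the distribution of $R$ is unchanged. ∎

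**Proof of Proposition 3.** Suppose that $N$ has a density $f$ satisfying

$$|f(z-1,w-1)-f(z-1,w)|\le Cf(z,w). \tag{B.1}$$

Take $0<\epsilon\le\min(1/2,1/C)$ and put

$$Q=\delta_{(0,0)}+\epsilon\{\delta_{(1,1)}-\delta_{(1,0)}\},\qquad \Pi'=\sum_{j,k\ge0}2^{-j-k-2}\delta_{(j,k)} .$$

Define $N'=N*Q$ and $\Pi=\Pi'*Q$. The measure $N'$ is nonnegative by (B.1), and $\Pi$ is nonnegative because $\epsilon\le1/2$. The first marginal of $Q$ is $\delta_0$. So both are probability measures, and $N'$ has the same first marginal as $N$.

Clearly $N*\Pi=N'*\Pi'$, and $\Pi^0=\Pi'^{\,0}$ has mass $1/2$. The two null measures are $N*\Pi^0$ and $N*\Pi^0*Q$. Their characteristic functions are nonzero near the origin, where $\hat Q$ is not identically 1. Hence they differ.

It remains to choose $f$. Let $l$ be the standard logistic density. It is even, decreases on $[0,\infty)$, and satisfies $|l'|\le l$.

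For (i), take $f(z,w)=l(z)l(w)$. Then (B.1) and (3.2) are immediate.

For (ii), let $\phi$ be the standard normal density, put $s(z)=1+e^z$, and take

$$f(z,w)=\phi(z)\,l\{w/s(z)\}/s(z).$$

All moments of $F$ are finite. Write $s=s(z)$ and $s_-=s(z-1)$, so that $1\le s_-\le s\le e\,s_-$. Then

$$\big|l\{(w-1)/s_-\}-l(w/s_-)\big|\le\frac2{s_-}\,l(w/s_-)\le\frac2{s_-}\,l(w/s).$$

Also $\phi(z-1)=e^{z-1/2}\phi(z)$ and $s_-\ge e^{z-1}$. The left side of (B.1), divided by $f(z,w)$, is therefore at most $2e^{z-1/2}s/s_-^2\le2e^{3/2}$. ∎
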